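\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\upshape(\roman*)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\G{{\mathcal G}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title{Delone groupoids without gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose $k\geq 2$ and $H$ is a countable noncyclic simple dimension group. We construct a repetitive aperiodic Delone set in $\R^k$, with Cantor transversal, whose hull has no nontrivial covering spaces and has reduced \v{C}ech cohomology $H$, concentrated in degree $k$. Every continuous cocycle from the associated groupoid to a discrete group is a coboundary. It follows that every realisation of the groupoid $C^*$-algebra as a covariance algebra that respects the diagonal is degenerate, which answers a question of Bourne and Mesland in the negative. When $k$ is even the $C^*$-algebra is AF, and we determine exactly which unital simple AF algebras arise from Delone sets in $\R^k$, and which are Morita equivalent to crossed products of compact spaces by $\R^k$.
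\end{abstract}

\maketitle

\section{Introduction}

An \'etale groupoid that is built from an action of a group or a semigroup remembers its origin through a cocycle into a discrete group. Conversely, a suitable cocycle lets one rebuild the groupoid $C^*$-algebra from a smaller algebra. Rennie, Robertson, and Sims used integer valued cocycles to obtain Cuntz--Pimsner algebras in this way \cite{RRS}. Clark and Fletcher \cite{CF} treated cocycles into other groups, obtaining Cuntz--Nica--Pimsner algebras and the covariance algebras of Sehnem \cite{Sehnem}. To apply these results to a groupoid of geometric origin, one must first find a cocycle.

The groupoids of Delone sets, whose $C^*$-algebras model the observables of aperiodic and amorphous solids, are an important test case. In dimension one, counting points gives a cocycle, and Bourne and Mesland used it to describe the groupoid $C^*$-algebra as a Cuntz--Pimsner algebra with commutative coefficients \cite[Proposition~2.23]{BM}. They asked for an analogous description in dimension $k$, by a product system over $\N^k$, and the question is repeated in the introduction of \cite{CF}. There is good evidence in its favour. Sadun and Williams showed that the groupoid of a Delone set of finite local complexity is always equivalent to that of a $\Z^k$-action \cite{SW}, although such an action may have few further cocycles \cite{CS}. In particular, the hull then contains the rational cohomology of the $k$-torus in its own.

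In this paper we show that none of this structure need survive without finite local complexity, even if the transversal remains a Cantor set. Let $k\geq 2$, and let $H$ be any countable noncyclic simple dimension group. We construct a repetitive aperiodic Delone set in $\R^k$ with Cantor transversal, hull $\Omega$, and groupoid $\G$, such that
\begin{enumerate}
\item every continuous cocycle from $\G$ to a discrete group is a coboundary;
\item $\check H^j(\Omega;\Z)=0$ for $0<j<k$, and $\check H^k(\Omega;\Z)\cong H$; and
\item $C_r^*(\G)$ is an AF algebra with $K_0$-group $H\oplus\Z$ if $k$ is even, and is the crossed product of a Cantor minimal system with $K_0$-group $H$ if $k$ is odd
\end{enumerate}
(Theorems~\ref{main} and~\ref{algebra}). The class of the unit can be prescribed as well. Taking $H=\Q$ gives a hull with the rational cohomology of the $k$-sphere. The realisation of $H$ is a higher-dimensional counterpart of the theorem of Herman, Putnam, and Skau \cite{HPS}.

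There are three applications. Firstly, the question of Bourne and Mesland has a negative answer, and changing the semigroup does not help. Some care is needed here, since every $C^*$-algebra is the covariance algebra of the zero product system over itself. We prove that if $C_r^*(\G)$ is a covariance algebra whose coefficient algebra contains the diagonal, then all but finitely many fibres are zero. If the semigroup has no nontrivial invertible elements, then moreover the coefficient algebra already has an ideal Morita equivalent to $C_r^*(\G)$ (Theorem~\ref{covariance}). Secondly, $\G$ is a minimal, principal, amenable, ample groupoid that is not equivalent to any partial action of a discrete group (Corollary~\ref{partial}). Groupoids that do not come from partial actions were first exhibited by Buss and Kranz \cite{BK}, in answer to a question of Exel; their second-countable ample examples are not minimal. Thirdly, for even $k$, a unital simple AF algebra is Morita equivalent to a crossed product $C(Y)\rtimes\R^k$ with $Y$ compact if and only if its $K_0$-group has an infinite cyclic direct summand on which all traces vanish (Theorem~\ref{AF}). The same theorem identifies the unital simple AF algebras that come from Delone sets. Other unexpected dynamical models of AF algebras can be found in \cite{Blackadar, KW}.

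Our main tool is a gluing property for spaces of Delone sets, modelled on the finite extension property for subshifts \cite{BMP}. The principle that extension properties make cocycles rigid is due to Schmidt \cite{Schmidt}. For a subshift the cocycle given by $\Z^k$ always remains, but our patches can be glued in arbitrary relative positions, and this removes it. In Section~\ref{gluing} we show that gluing destroys all homotopical information below dimension $k$, and that cohomology in dimension $k$ is detected by local modifications. In Section~\ref{refining} we impose prescribed relations in the top cohomology without losing the gluing property. In Section~\ref{constructing} we iterate and pass to the limit. Taking limits of strongly mixing systems, and organising a construction by markers and Voronoi cells, are familiar devices from symbolic dynamics (see for example \cite{FT, Lightwood}). Section~\ref{applications} contains the applications.

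\section{Background and preliminaries}

Throughout, $k\geq 2$. We write $B(z,\rho)$ for an open Euclidean ball, $B(\rho):=B(0,\rho)$, and $S^{+\rho}:=S+B(\rho)$ for $S\subseteq\R^k$. Standard basis vectors are denoted by $e_i$.

\subsection{Delone sets and their groupoids}

A subset of $\R^k$ is $\rho$-separated if distinct points are at distance at least $\rho$, and $\rho$-dense if it meets every closed ball of radius $\rho$. A Delone set is a set that is $\rho$-separated and $\rho'$-dense for some $\rho,\rho'>0$. We will also use Delone sets whose points carry labels from a compact, metrisable, totally disconnected alphabet $\mathcal A$. We view these as closed subsets of $\R^k\times\mathcal A$ and use the Fell topology. We say that $x=y$ on $S$ if $x$ and $y$ have the same points in $S$, with the same labels. When $S$ is open, this is a closed condition on $(x,y)$.

The hull of a Delone set is the closure of its set of translates. We call the set repetitive if $\R^k$ acts minimally on the hull, and aperiodic if it acts freely.

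Let $X$ be a nonempty compact translation-invariant collection of labelled Delone sets with common constants $\rho,\rho'$. Its transversal and groupoid are
\[
\Xi:=\{x\in X:0\in x\}\quad\text{and}\quad \G:=\{(x,v):x\in\Xi,\ v\in x\},
\]
where $r(x,v)=x$, $s(x,v)=x-v$, and $(x,v)(x-v,w)=(x,v+w)$. The map
\[
\pi:\Xi\times\R^k\to X,\qquad \pi(x,z):=x-z,
\]
is a surjective local homeomorphism. The groupoid $\G$ is \'etale and equivalent to $X\rtimes\R^k$. Hence it is amenable, and $C_r^*(\G)$ is Morita equivalent to $C(X)\rtimes\R^k$ \cite{MRW}. The groupoid of a Delone set is that of its hull.

We call $X$ a \emph{Delone system} if $\Xi$ is totally disconnected, in which case $\dim X=k$. A function on $X$ or $\Xi$ is local, with range $L$, if it takes the same value at sets that agree on $B(L)$. When the alphabet is finite, compactness shows that every continuous function $\Xi\to\Z^N$ is local.

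For $F\in C(\Xi,\Z^N)$, $x\in X$, and bounded $V\subseteq\R^k$, put
\[
F(x,V):=\sum_{v\in x\cap V}F(x-v).
\]
If $\mu$ is an invariant probability measure on $X$, there is a vector $\mu(F)\in\R^N$ such that $\int F(x,V)\,d\mu(x)=\vol(V)\mu(F)$ for all bounded Borel $V$. It depends affinely and continuously on $\mu$, so the set $Q(F)$ of all the vectors $\mu(F)$ is compact and convex.

An \emph{$R$-cell} with centre $m$ is a set $V$ that lies between a compact convex set and its interior, and satisfies $B(m,R/2)\subseteq V\subseteq\overline{B(m,R)}$. For $b\leq R$, the $b$-neighbourhood of its boundary has volume $O(bR^{k-1})$. Suppose that $x_n\in X$ and that $V_n$ is an $R_n$-cell with $R_n\to\infty$. Along a subsequence, the averages of the point masses over $x_n-V_n$ converge to an invariant probability measure $\mu$, and then
\begin{equation}\label{average}
F(x_n,V_n)/\vol(V_n)\to\mu(F)\quad\text{for every $F\in C(\Xi,\Z^N)$.}
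\end{equation}

\subsection{Cohomology and cocycles}

For a Delone system $X$ we write $H(X):=\check H^k(X;\Z)$. Fix $\varepsilon>0$ smaller than half the separation constant, so that $\pi$ identifies $\Xi\times B(\varepsilon)$ with an open subset of $X$. For $n\in\Z$, choose a map $\beta_n:\R^k\to S^k$ of degree $n$ that is equal to the base point outside a compact subset of $B(\varepsilon)$. Given $f\in C(\Xi,\Z)$, define $\varphi^f:X\to S^k$ by
\begin{equation}\label{sphere}
\varphi^f(x-z):=\beta_{f(x)}(z)\quad\text{for $x\in\Xi$ and $z\in B(\varepsilon)$,}
\end{equation}
sending all other points to the base point. Let $[f]\in H(X)$ be the pullback of the generator of $H^k(S^k;\Z)$. The following description of $H(X)$ is standard for tilings, and we include a proof that covers our setting.

\begin{lem}\label{coinvariants}
The map $f\mapsto[f]$ is a homomorphism from $C(\Xi,\Z)$ onto $H(X)$. Its kernel is $\{r_*a-s_*a:a\in C_c(\G,\Z)\}$, where $r_*$ and $s_*$ denote summation over the fibres of $r$ and $s$.
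\begin{proof}
The fibre product of $\pi$ with itself is a local homeomorphism $\pi':\G\times\R^k\to X$. The difference of the two projections gives a sequence of sheaves $\pi'_!\Z\to\pi_!\Z\to\Z\to0$ on $X$. Its stalk at $x$ is $\Z[x\times x]\to\Z[x]\to\Z\to0$, so it is exact. Since $\dim X=k$, the functor $H^k(X;\cdot)$ is right exact. We obtain an exact sequence
\[
H^k_c(\G\times\R^k;\Z)\to H^k_c(\Xi\times\R^k;\Z)\to H(X)\to0.
\]
The first two groups are $C_c(\G,\Z)$ and $C(\Xi,\Z)$, and the maps are $r_*-s_*$ and $f\mapsto[f]$.
\end{proof}
\end{lem}

If $[f]=0$, it follows that $f(x,V)$ is a sum of terms coming from a fixed neighbourhood of the boundary of $V$. Thus, $\mu(f)$ depends only on $[f]$.

Let $\Gamma$ be a discrete group. A cocycle $c:\G\to\Gamma$ is a coboundary if there is a continuous map $b:\Xi\to\Gamma$ such that $c(\gamma)=b(r(\gamma))^{-1}b(s(\gamma))$ for all $\gamma$.

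\begin{lem}\label{bundles}
If every principal $\Gamma$-bundle over $X$ is trivial, then every continuous cocycle $c:\G\to\Gamma$ is a coboundary.
\begin{proof}
For $x\in X$, consider the functions $\xi:x\to\Gamma$ such that $\xi(w)=\xi(v)c(x-v,w-v)$ for all $v,w\in x$. The group $\Gamma$ acts freely and transitively on them. They form a principal bundle over $X$: over the sets that meet a given small open ball, we trivialise by evaluating $\xi$ at the point in that ball, and the transition functions are continuous because $c$ is. Let $x\mapsto\xi_x$ be a continuous section. For $v\in x$, the function $z\mapsto\xi_{x-z}(v-z)$ is continuous on $\R^k$, and so constant. Hence $b(x):=\xi_x(0)$ satisfies $b(x-v)=\xi_x(v)=b(x)c(x,v)$.
\end{proof}
\end{lem}

\subsection{Dimension groups}

We use the following description from \cite{Effros}. A countable noncyclic simple dimension group with order unit $(H,u)$ is the same thing as a countable torsion-free abelian group $H$ with a homomorphism onto a dense subgroup of the continuous affine functions on a metrisable Choquet simplex $\Sigma$, taking $u$ to $1$. A nonzero element is positive when its image is strictly positive, and $\Sigma$ is the state space of $(H,u)$. We apply states to tuples entrywise.

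\begin{lem}\label{lifting}
Let $U\subseteq\R^N$ be bounded, open, and convex. Suppose $h\in H^d$ is such that, for every $\tau\in\Sigma$, the vector $\tau(h)$ lies in the projection of $U$ to the first $d$ coordinates. Then $h$ extends to $\tilde h\in H^N$ with $\tau(\tilde h)\in U$ for every $\tau\in\Sigma$.
\begin{proof}
By induction we may suppose that $N=d+1$. Then $U$ is the region strictly between the graphs of a continuous convex function $\alpha$ and a continuous concave function $\beta$ on its projection. By compactness, $\alpha(\tau(h))+\varepsilon\leq\beta(\tau(h))-\varepsilon$ on $\Sigma$ for some $\varepsilon>0$. Edwards' separation theorem \cite{Edwards} says that on a Choquet simplex there is a continuous affine function between a continuous convex function and any continuous concave function above it. Approximate such a function to within $\varepsilon/2$ by an element of $H$.
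\end{proof}
\end{lem}

\subsection{Covariance algebras}\label{covariance background}

Let $P$ be a unital subsemigroup of a discrete group $\Gamma$, and $\mathbf X=\bigsqcup_{p\in P}\mathbf X_p$ a product system with coefficient algebra $A$, as in \cite{CF, Sehnem}. The covariance algebra $A\times_{\mathbf X}P$ is a quotient of the Toeplitz algebra $\mathcal T_{\mathbf X}$, generated by an isometric copy of $\mathbf X$. Both algebras carry coactions of $\Gamma$ for which $\mathbf X_p$ has degree $p$ \cite[Theorem~3.10]{Sehnem}. The spectral subspaces span a dense subspace and are the ranges of mutually orthogonal contractive projections. The spectral subspace at the identity $e$ is the generalised fixed-point algebra.

We need two further facts. Firstly, an element of degree $e$ in $\mathcal T_{\mathbf X}$ that acts as zero on the Fock module $\bigoplus_p\mathbf X_p$ has zero image in $A\times_{\mathbf X}P$. This is immediate from \cite[Definition~3.2]{Sehnem}, since the modules used to define strong covariance are submodules of the Fock module. Secondly, for a compactly aligned product system over $\N^d$, the covariance algebra is canonically isomorphic to the Cuntz--Nica--Pimsner algebra \cite[Proposition~4.6]{Sehnem}.

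\section{Delone systems with the gluing property}\label{gluing}

\begin{defn}
A \emph{gluing system} is a Delone system $X$ with finite alphabet for which there is a constant $g>0$ with the following property. Given any family of elements $x_i\in X$ and sets $S_i\subseteq\R^k$ such that $x_i=x_j$ on $S_i^{+g}\cap S_j^{+g}$ for all $i,j$, there exists $x\in X$ such that $x=x_i$ on $S_i$ for all $i$.
\end{defn}

Two distant patches can be glued in any relative position, so it is not obvious that this is compatible with a totally disconnected transversal. We reconcile the two requirements with a Cantor set of large measure.

\begin{lem}\label{base}
There exists a gluing system $X_0$.
\begin{proof}
Choose a compact totally disconnected set $D=-D\subseteq\R^k$ containing $0$ such that $\vol(B(7)\setminus D)<13^{-k}\vol(B(1))$. Call a set admissible if it is $1$-separated and $v-w\in D$ for any two of its points with $|v-w|<5$. Let $X_0$ consist of the admissible $2$-dense sets, without labels. It is compact and translation invariant.

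We verify the gluing property with $g=8$; the empty family then shows that $X_0\neq\emptyset$. Given compatible $x_i$ and $S_i$, the set $\bigcup_i(x_i\cap S_i^{+3})$ is admissible and agrees with $x_i$ on $S_i$. Enlarge it to a maximal admissible set $x$ by adding points outside $S:=\bigcup_iS_i$. Suppose that some $z$ is at distance greater than $2$ from $x$. Since each $x_i$ is $2$-dense, $z\notin S^{+1}$, and so $B(z,1)$ misses $S$. There are at most $13^k$ points $v\in x\cap B(z,6)$. By the choice of $D$, some $w\in B(z,1)$ has $w-v\in D$ for all of them. Then $x\cup\{w\}$ is admissible, contradicting maximality. Thus, $x\in X_0$.

It remains to show that a nonempty connected subset $Z$ of the transversal is a singleton. Suppose that $v$ belongs to every member of $Z$, and that $w$ belongs to some member, with $|w-v|<5$. Let $U\subseteq B(5)$ be a compact relatively open neighbourhood of $w-v$ in $D$. The members of $Z$ that meet $v+U$ form a clopen subset of $Z$, and so all of them do. As $U$ can be arbitrarily small, $w$ belongs to every member of $Z$. Any two points of a $2$-dense set are joined by a chain in the set with steps of length less than $5$. Starting from $v=0$, we conclude that all members of $Z$ are equal.
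\end{proof}
\end{lem}

We call $(x,y)\in X\times X$ a homoclinic pair if $x=y$ outside a bounded set. For a map $\varphi$ on $X$, we write $\varphi_x(z):=\varphi(x-z)$. If $\varphi$ is local and $(x,y)$ is homoclinic, then $\varphi_x=\varphi_y$ outside a bounded set. The next result is the topological core of the paper.

\begin{prop}\label{null}
Let $X$ be a gluing system, $Y$ a connected simplicial complex with $\pi_i(Y)=0$ for $i>k$, and $\varphi:X\to Y$ a continuous local map. Suppose that for every homoclinic pair $(x,y)$, the maps $\varphi_x$ and $\varphi_y$ are homotopic relative to the complement of a bounded set. Then $\varphi$ is null-homotopic.
\begin{proof}
The image of $\varphi$ lies in a finite subcomplex $Y_0$, which we embed as a neighbourhood retract in a Euclidean space. Sufficiently close maps into $Y_0$ are homotopic. The construction below depends on a parameter $\delta\to0$, and estimates $o(1)$ are uniform over all simplices involved.

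Choose a finite subset of $X$ whose open $\delta$-balls cover $X$. Let $\mathcal N$ be the complex whose simplices are its subsets of diameter less than $2\delta$. Extending $\varphi$ affinely from the vertices and retracting gives $\psi:\mathcal N\to Y_0$. A partition of unity gives $\nu:X\to\mathcal N$ with $\psi\circ\nu$ close to $\varphi$. Hence it suffices to show that $\psi$ is null-homotopic in $Y$ for small $\delta$. Since $\pi_i(Y)=0$ for $i>k$, we need only do this on the $k$-skeleton.

Let $K$ be the barycentric subdivision of the $k$-skeleton. Each vertex $v$ of $K$ is the barycentre of a simplex of $\mathcal N$. We colour $v$ by the dimension of that simplex, and choose one of its vertices $y_v\in X$. The vertices of a simplex $\sigma$ of $K$ have distinct colours in $\{0,\ldots,k\}$, and the corresponding points $y_v$ are within $2\delta$ of each other.

We assign a direction in $\R^k$ to each colour. Let $u_0:=-(e_1+\cdots+e_k)$ and $u_j:=e_j$ for $j\geq1$. Their convex hull $\Delta$ has $0$ in its interior. Let $\kappa:K\to\Delta$ be the simplicial map taking vertices of colour $j$ to $u_j$. For $z\in\R^k$ put $z_0:=0$ and
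\[
\lambda_j(z):=z_j-\min_{0\leq i\leq k}z_i\quad\text{for $0\leq j\leq k$.}
\]
These functions are $2$-Lipschitz, and $\lambda_j$ vanishes on the cone generated by $\{u_i:i\neq j\}$. Let $L$ be the range of $\varphi$, and put $\rho_n:=2L+2g(k+1-n)$ for $0\leq n\leq k+1$. For a possibly empty simplex $\sigma$, define open sets
\begin{align*}
E_\sigma(\rho)&:=\{z:\lambda_j(z)<\rho\text{ for every colour $j$ not occurring in $\sigma$}\},\\
E_\infty(\rho)&:=\{z:\textstyle\max_j\lambda_j(z)>2\rho_0-\rho\}.
\end{align*}
The $g$-neighbourhood of each of these sets with parameter $\rho_n$ is contained in the same set with parameter $\rho_{n-1}$. If $\tau,\tau'$ are faces of one simplex, then $E_\tau(\rho)\cap E_{\tau'}(\rho)=E_{\tau\cap\tau'}(\rho)$. Finally, $E_\infty(\rho)$ has bounded complement, and $E_\infty(\rho_0)\cap E_\emptyset(\rho_0)=\emptyset$.

For a collection of pairs $(x,y)$ depending on $\delta$ and a fixed open set $U$, write $x\approx y$ on $U$ if every limit of such pairs, along any sequence $\delta\to0$, agrees on $U$. Only finitely many sets $U$ will occur. Fix $x_*\in X$. We claim that for each simplex $\sigma$ of $K$ with $n\geq1$ vertices there is $x_\sigma\in X$ such that
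\begin{enumerate}[label=\upshape(\alph*)]
\item $x_\sigma=x_*$ on $E_\infty(\rho_n)$;
\item $x_\sigma\approx y_v$ on $E_\emptyset(\rho_n)$ for each vertex $v$ of $\sigma$;
\item $x_\sigma\approx x_\tau$ on $E_\tau(\rho_n)$ for each nonempty face $\tau$ of $\sigma$.
\end{enumerate}
For $n=1$, glue $y_v$ on $E_\emptyset(\rho_1)$ to $x_*$ on $E_\infty(\rho_1)$. For $n\geq2$, consider the tuple $(x_\tau)$ indexed by the nonempty proper faces of $\sigma$, or equivalently by their sets of colours. Any limit $(x'_\tau)$ of such tuples satisfies
\begin{equation}\label{compatible}
x'_\tau=x_*\text{ on }E_\infty(\rho_{n-1}),\qquad x'_\tau=x'_{\tau'}\text{ on }E_\tau(\rho_{n-1})\cap E_{\tau'}(\rho_{n-1}).
\end{equation}
The second equation follows from (c) if $\tau\cap\tau'\neq\emptyset$, and from (b) otherwise. By compactness of $X$, the tuple $(x_\tau)$ is therefore within $o(1)$ of a tuple $(x'_\tau)$ satisfying \eqref{compatible}. Glue the $x'_\tau$ on the sets $E_\tau(\rho_n)$ and $x_*$ on $E_\infty(\rho_n)$. The result $x_\sigma$ satisfies (a)--(c), proving the claim.

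If $\tau$ is a nonempty proper face of $\sigma$ and $z$ lies in the cone generated by $\kappa(\tau)$, then $B(z,L)\subseteq E_\tau(2L)$. We deduce that
\begin{equation}\label{jump}
|\varphi(x_\sigma-z)-\varphi(x_\tau-z)|=o(1)\quad\text{uniformly over such $z$.}
\end{equation}
Indeed, by (a) both terms equal $\varphi(x_*-z)$ for $z$ outside a compact set independent of $\delta$. On that compact set, \eqref{jump} follows from (c) by passing to convergent subsequences.

For each $\delta$, use (a) and the hypothesis on $\varphi$ to choose $T>0$ such that every $\varphi_{x_\sigma}$ is homotopic to $\varphi_{x_*}$ relative to the complement of $\inte(T\Delta)$. Writing $\sigma(\xi)$ for the smallest simplex containing $\xi\in K$, define
\[
h:K\times[0,1]\to Y_0,\qquad h(\xi,t):=\varphi\big(x_{\sigma(\xi)}-tT\kappa(\xi)\big).
\]
This map need not be continuous. However, $\sigma(\xi')\supseteq\sigma(\xi)$ for all $\xi'$ near $\xi$. So by \eqref{jump}, each point has a neighbourhood on which $h$ is within $o(1)$ of its value at that point. Averaging these values with a partition of unity and retracting, we get a continuous map $K\times[0,1]\to Y_0$ within $o(1)$ of $h$.

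By (b), $h(\cdot,0)$ is within $o(1)$ of $\psi|_K$. The map $\kappa$ takes the $(k-1)$-skeleton into $\partial\Delta$, and each $k$-simplex homeomorphically onto $\Delta$. Thus, $h(\cdot,1)$ equals $\varphi_{x_*}\circ T\kappa$ on the $(k-1)$-skeleton, and $\varphi_{x_\sigma}\circ T\kappa$ on each closed $k$-simplex $\sigma$. In particular it is continuous, and so it is homotopic to $\psi|_K$ when $\delta$ is small. By the choice of $T$ it is also homotopic to $\varphi_{x_*}\circ T\kappa$, which factors through $\R^k$.
\end{proof}
\end{prop}

Given $F\in C(\Xi,\Z^N)$ and a homoclinic pair $(x,y)$, the vector $F(y,B(n))-F(x,B(n))$ is constant for large $n$. We call it the \emph{$F$-charge} of the pair. By Lemma~\ref{coinvariants}, it depends only on the classes of the entries of $F$.

\begin{cor}\label{connected}
Let $X$ be a gluing system.
\begin{enumerate}
\item If $Y$ is a connected CW complex with $\pi_i(Y)=0$ for $i\geq k$, then every continuous map $X\to Y$ is null-homotopic.
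\item Let $f\in C(\Xi,\Z)$, and let $\ell$ be zero or a prime. If every $f$-charge lies in $\ell\Z$, then $[f]\in\ell H(X)$.
\end{enumerate}
\begin{proof}
For (i), we may take $Y$ to be simplicial. The space $X$ is the inverse limit of its quotients by the closed equivalence relations of agreeing on $B(L)$. Hence every map $X\to Y$ is homotopic to a local one. The remaining hypothesis of Proposition~\ref{null} holds because $\pi_k(Y)=0$.

For (ii), let $\varphi$ be the composition of the local map $\varphi^f$ from \eqref{sphere} with the standard generator $S^k\to K(\Z/\ell\Z,k)$. For a homoclinic pair $(x,y)$, the obstruction to a relative homotopy from $\varphi_x$ to $\varphi_y$ is the $f$-charge modulo $\ell$. By Proposition~\ref{null}, $[f]$ vanishes in $\check H^k(X;\Z/\ell\Z)$. This is the assertion if $\ell=0$, and otherwise the Bockstein sequence finishes the proof.
\end{proof}
\end{cor}

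\section{Imposing relations in the top cohomology}\label{refining}

Throughout this section, $X$ is a gluing system. Let $F\in C(\Xi,\Z^N)$ have range $L$, and suppose that $y,y'\in X$ agree outside $B(a)$ and have $F$-charge $q$. If $x\in X$ agrees with $y+z$ on $B(z,a+2g+2L)$, we call this ball a \emph{switch} of charge $q$ in $x$. Gluing $y'+z$ on $B(z,a+g)$ to $x$ on the complement of that ball produces an element of $X$ that differs from $x$ only in $B(z,a)$. We call this flipping the switch. It adds $q$ to $F(x,V)$ whenever $V$ contains the switch.

Any two switches can be glued far apart into one element of $X$, so the $F$-charges form a subgroup of $\Z^N$. We say that $F$ is \emph{primitive} if this subgroup is all of $\Z^N$. The classes of the entries of a primitive $F$ are linearly independent in $H(X)$. Our first lemma shows that there are plenty of primitive functions.

\begin{lem}\label{primitive}
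Suppose $w\in C(\Xi,\Z^d)$ is primitive, where $d\geq0$, and $E\subseteq H(X)$ is finite. Then $w$ extends to a primitive $F\in C(\Xi,\Z^N)$ such that the classes of the entries of $F$ generate a subgroup containing $E$.
\begin{proof}
By Corollary~\ref{connected}(ii) with $\ell=0$, taking charges embeds $H(X)$ in a product of copies of $\Z$. Let $W$ consist of the classes that have a nonzero multiple in the subgroup generated by $E$ and the $[w_i]$. As $W$ has finite rank, finitely many coordinates separate its points, and so $W$ is finitely generated and free. Since $w$ is primitive, there are homomorphisms $W\to\Z$ dual to $[w_1],\ldots,[w_d]$. Hence these classes extend to a basis of $W$. Use Lemma~\ref{coinvariants} to represent the basis by an extension $F$ of $w$.

Suppose that $F$ is not primitive. Then there are a prime $\ell$ and $\xi\in\Z^N\setminus\ell\Z^N$ such that every charge of $\xi\cdot F$ is divisible by $\ell$. Corollary~\ref{connected}(ii) gives $[\xi\cdot F]=\ell a$ for some $a\in H(X)$. But then $a\in W$, which is impossible because the $[F_i]$ form a basis of $W$.
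\end{proof}
\end{lem}

Next, we show that the sum of a primitive function over a large cell can be prescribed exactly.

\begin{lem}\label{filling}
Suppose $F\in C(\Xi,\Z^N)$ is primitive. Then $Q(F)$ has nonempty interior. Moreover, given a compact set $C\subseteq\inte Q(F)$, an element $p\in X$, and $b>0$, the following holds for all sufficiently large $R$. If $x\in X$, $V$ is an $R$-cell with centre $m$, and $q\in\Z^N\cap\vol(V)C$, then there exists $y\in X$ such that
\[
y=x\text{ on }(\R^k\setminus V)^{+b},\qquad y-m=p\text{ on }B(b),\qquad F(y,V)=q.
\]
\begin{proof}
By gluing, there is $x_\#\in X$ containing pairwise disjoint switches of charges $\pm e_1,\ldots,\pm e_N$, with those of each charge centred on a coset of a fixed lattice. Flipping all the switches of charge $e_i$ changes $F(x_\#,B(n))/\vol(B(n))$ by $te_i+o(1)$, where $t>0$ is the density of the lattice. By \eqref{average}, $Q(F)$ contains a point $a$ together with every $a+te_i$. This proves the first assertion.

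For the second, assume that $m=0$. All estimates as $R\to\infty$ will be uniform in $x$, $V$, and $q$. Fix a small $\eta\in(0,1/8)$ and let $W:=B(Re_1/4,\eta R)$. For large $R$, the sets $(\R^k\setminus V)^{+b}$, $B(b)$, and $W$ have disjoint $g$-neighbourhoods. Tile $\R^k$ by half-open cubes of side $\sqrt R$, and let $J_1,\ldots,J_n$ be those that miss the three neighbourhoods. They lie in $V$ and have total volume
\[
\omega=\vol(V)-\vol(W)-o(R^k).
\]
Given any $x_1,\ldots,x_n\in X$, glue $x$, $p$, and $x_\#$ on the three sets above, and $x_j$ on the points of $J_j$ at distance greater than $g$ from its boundary. Since $F$ is local and bounded, the result $y$ satisfies
\begin{equation}\label{sum}
F(y,V)=F(x_\#,W)+\sum_jF(x_j,J_j)+o(R^k).
\end{equation}

The vector $a:=(q-F(x_\#,W))/\omega$ is within $O(\eta^k)+o(1)$ of $q/\vol(V)\in C$. So if $\eta$ is small enough, then $a\in Q(F)$ for all large $R$. By the definition of $Q(F)$, the vector $\vol(J_1)a$ lies in the convex hull of the finite set $\{F(x',J_1):x'\in X\}$. This set is the same for all the cubes, and its elements have norm $O(R^{k/2})$. Write $\vol(J_1)a$ as a convex combination of $N+1$ of its elements, and round the coefficients to multiples of $1/n$ with sum $1$. This gives a choice of the $x_j$ with $\sum_jF(x_j,J_j)=\omega a+O(R^{k/2})$.

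Now \eqref{sum} says that $F(y,V)=q+o(R^k)$. The number of switches of each charge $\pm e_i$ inside $W$ is at least a fixed positive multiple of $R^k$. For large $R$, we can therefore remove the error by flipping some of them.
\end{proof}
\end{lem}

We now come to the inductive step of our construction. A \emph{refinement} of $X$ is a Delone system $X'$ whose elements are elements of $X$ with additional labels. Forgetting these labels gives an equivariant map $X'\to X$, which need not be surjective. We use it to regard functions on $\Xi$ as functions on the transversal $\Xi'$ of $X'$.

\begin{prop}\label{refinement}
Suppose $F\in C(\Xi,\Z^N)$ is primitive. Let $C_0\subseteq\R^d$ be nonempty, compact, and convex, let $C$ be its closed $\varepsilon$-neighbourhood for some $\varepsilon>0$, and let $M$ be an integer $N\times d$ matrix with $MC\subseteq\inte Q(F)$. Fix $p\in\Xi$ and $b>0$. For all sufficiently large $R$, there exist a gluing system $X'$ refining $X$ and a primitive $w\in C(\Xi',\Z^d)$ such that
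\begin{enumerate}
\item $[F]=M[w]$ in $H(X')^N$;
\item $C_0\subseteq\inte Q(w)$ and $Q(w)\subseteq C$;
\item the labels of each element of $X'$ single out an $R$-separated $R$-dense set of points, called markers, and the underlying $x\in X$ satisfies $x-m=p$ on $B(b)$ for each marker $m$.
\end{enumerate}
\begin{proof}
We may assume that $b$ is at least the range of $F$, and that $R>2b+\sqrt k$. Consider the following data:
\begin{itemize}
\item an element $x\in X$, and an $R$-separated $R$-dense set $Z\subseteq\R^k$ of markers;
\item for each $v\in x$, a nearest marker $m(v)$, and a vector $a(v)\in\Z^k$ such that $m(v)-v-a(v)\in[0,1]^k$;
\item for each $m\in Z$, a vector $w_m\in\Z^d\cap\vol(V_m)C$.
\end{itemize}
Here $V_m$ is the interior of the Voronoi cell of $m$ in $Z$, together with the points $v\in x$ for which $m(v)=m$. The sets $V_m$ are disjoint $R$-cells, and the Voronoi cell of $m$ is determined by the markers within distance $2R$ of $m$. We call a marker $m$ correct if
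\[
x-m=p\text{ on }B(b)\quad\text{and}\quad F(x,V_m)=Mw_m.
\]
Let $X'$ consist of the data in which every marker is correct. Since $0\in p$, correct markers are points of $x$. Also, $a(v)$ and $Z$ determine $m(v)$. Thus, an element of $X'$ is an element of $X$ with additional labels from a finite alphabet. Along a convergent sequence of such labelled sets, the markers, the assignments $v\mapsto m(v)$, and the volumes of the cells all converge. Hence $X'$ is closed. Its transversal is totally disconnected, because $\Xi$ is and there are only finitely many new labels. Define $w$ on $\Xi'$ to be $w_0$ if $0$ is a marker, and zero otherwise.

For large $R$, we can \emph{repair} a marker $m$ in arbitrary data. That is, we apply Lemma~\ref{filling} to $MC$, $V_m$, and $q=Mw_m$ to make $m$ correct. This changes $x$ only in the interior of $V_m$, and we assign any new points to $m$. Nothing changes within distance $b$ of another cell, so the correctness of other markers is unaffected. As $X$ is closed, we can repair any set of markers by treating them one at a time and taking the limit.

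Let $a$ be within $\varepsilon/2$ of $C_0$. For large $R$, a point $w_m\in\Z^d$ nearest to $\vol(V_m)a$ satisfies $|w_m/\vol(V_m)-a|\leq\varepsilon/4$, and both $w_m$ and $w_m+e_i$ lie in $\vol(V_m)C$. Using these vectors and repairing all markers gives an element $x'\in X'$. In particular, $X'\neq\emptyset$. Replacing one $w_m$ by $w_m+e_i$ and repairing $m$ gives a homoclinic pair with $w$-charge $e_i$. Thus, $w$ is primitive.

Uniformly over $X'$, the cells of the markers in $B(n)$ have total volume $(1+o(1))\vol(B(n))$. As $C$ is convex, it follows that $Q(w)\subseteq C$. Applying \eqref{average} to $x'$ shows that $Q(w)$ contains a point within $\varepsilon/4$ of $a$. This holds for every $a$ within $\varepsilon/2$ of $C_0$. Comparing support functions, we see that the closed convex set $Q(w)$ contains the $\varepsilon/4$-neighbourhood of $C_0$. This proves (ii), and (iii) holds by definition.

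For (i), observe that $x'\mapsto(x',m(0))$ is a continuous section of the range map of the groupoid of $X'$, so its image is compact and open. Let $\zeta$ be equal to $F\circ r$ on this image and zero elsewhere. Then $r_*\zeta=F$, and $s_*\zeta=Mw$ because all markers are correct. Now apply Lemma~\ref{coinvariants}.

Finally, we show that $X'$ has the gluing property with constant $10R+g$. Let $x_i'\in X'$ and $S_i$ be a compatible family, with underlying elements $x_i\in X$ and marker sets $Z_i$. Put $S:=\bigcup_iS_i$. Gluing in $X$ gives $x$ with $x=x_i$ on $S_i^{+10R}$. The set $\bigcup_i(Z_i\cap S_i^{+6R})$ is $R$-separated. Enlarge it to a maximal $R$-separated set $Z$ by adding points outside $S^{+5R}$. Then $Z=Z_i$ on $S_i^{+5R}$. Every point of $S^{+5R}$ is within $R$ of one of the original markers, and every other point is within $R$ of $Z$ by maximality. So $Z$ is $R$-dense.

For $v\in x\cap S_i^{+3R}$, take $m(v)$ and $a(v)$ from $x'_i$. For $m\in Z\cap S_i^{+2R}$, take $w_m$ from $x_i'$. These choices do not depend on $i$, and they are allowed because $Z=Z_i$ on $S_i^{+5R}$. Make the remaining choices arbitrarily. A marker in $S_i^{+2R}$ has the same cell $V_m\subseteq S_i^{+3R}$ as it has in $x_i'$, and so it is correct. The closed cells of all other markers miss $S$. Repairing those markers gives an element of $X'$ that agrees with $x_i'$ on $S_i$ for every $i$.
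\end{proof}
\end{prop}

\section{Constructing the Delone sets}\label{constructing}

We can now prove our main result.

\begin{thm}\label{main}
Let $k\geq2$, and let $(H,u)$ be a countable noncyclic simple dimension group with order unit. There exists an unlabelled repetitive aperiodic Delone set in $\R^k$, with hull $\Omega$, Cantor transversal $\Xi$, and groupoid $\G$, such that the following hold.
\begin{enumerate}
\item Every continuous map from $\Omega$ to a connected CW complex $Y$ with $\pi_i(Y)=0$ for all $i\geq k$ is null-homotopic. In particular, $\check H^j(\Omega;\Z)=0$ for $0<j<k$.
\item Every continuous cocycle from $\G$ to a discrete group is a coboundary.
\item There is an isomorphism $\theta:\check H^k(\Omega;\Z)\to H$ with $\theta[1]=u$.
\item The formula $\tau_\mu(\theta[f]):=\mu(f)$ defines an affine homeomorphism $\mu\mapsto\tau_\mu$ from the invariant probability measures on $\Omega$ onto the state space $\Sigma$ of $(H,u)$.
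\end{enumerate}
\begin{proof}
Write $H=\{a_1,a_2,\ldots\}$. We construct successive refinements $X_n$, all of which are gluing systems, together with primitive functions $w^n\in C(\Xi_n,\Z^{d_n})$ and bases $h^n\in H^{d_n}$ of subgroups $H_n\subseteq H$, such that
\[
\tau(h^n)\in\inte Q(w^n)\quad\text{for all $\tau\in\Sigma$.}
\]
We start with $X_0$ from Lemma~\ref{base} and $d_0=0$. As each $X_n$ is constructed, we enumerate the countable group $H(X_n)$, and choose a metric on $X_n$ for which the forgetful map does not increase distances.

Suppose that stage $n$ is complete. By Lemma~\ref{primitive}, $w^n$ extends to a primitive $F\in C(\Xi_n,\Z^N)$ whose classes generate a subgroup containing the images of the first $n$ elements of $H(X_j)$ for each $j\leq n$. The convex set $Q(F)$ has nonempty interior and projects onto $Q(w^n)$, so its interior projects onto $\inte Q(w^n)$. By Lemma~\ref{lifting}, $h^n$ extends to $\tilde h\in H^N$ with $\tau(\tilde h)\in\inte Q(F)$ for all $\tau\in\Sigma$.

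Let $H_{n+1}$ be generated by $a_1,\ldots,a_{n+1}$ and the entries of $\tilde h$. Choose a basis $h^{n+1}$ of this free abelian group, and write $\tilde h=Mh^{n+1}$. Let $C_0:=\{\tau(h^{n+1}):\tau\in\Sigma\}$. Choose a closed $\varepsilon$-neighbourhood $C$ of $C_0$ so small that $MC\subseteq\inte Q(F)$, and that every homomorphism $H_{n+1}\to\R$ taking $h^{n+1}$ into $C$ is within $1/(n+1)$ of some state on $a_1,\ldots,a_{n+1}$.

Next, choose $p\in\Xi_n$ and $b>0$ such that every element of $X_n$ agreeing with $p$ on $B(b)$ has $1/(n+1)$-dense orbit. To do this, take a sufficiently dense finite subset of $X_n$, and glue large central patches of its elements far apart. Proposition~\ref{refinement}, with $R\geq n+2$, now provides $X_{n+1}$ and $w^{n+1}$.

The inverse limit $X:=\varprojlim X_n$ is a Delone system whose alphabet is a product of finite sets. By Proposition~\ref{refinement}(iii), every orbit in $X$ has $1/(n+1)$-dense image in $X_n$ for every $n$. Hence $X$ is minimal. A period of an element of $X$ preserves nonempty $R$-separated sets for arbitrarily large $R$, and so the action is free.

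Every continuous map from $X$ to a CW complex factors up to homotopy through some $X_n$. Thus, Corollary~\ref{connected}(i) shows that $X$ has property (i). Similarly, $H(X)=\varinjlim H(X_n)$. The entries of $[w^n]$ form a basis of a subgroup of $H(X_n)$, which we identify with $H_n$ by $[w^n]\mapsto h^n$. The first $d_n$ rows of $M$ express both $[w^n]$ in terms of $[w^{n+1}]$ and $h^n$ in terms of $h^{n+1}$, so these identifications are compatible. By the choice of $F$ and Proposition~\ref{refinement}(i), every class in every $H(X_j)$ eventually maps into one of these subgroups. We obtain an isomorphism $\theta:H(X)\to\bigcup_nH_n=H$.

Let $\mu$ be an invariant probability measure on $X$. Then $\tau_\mu(h^{n+1})=\mu(w^{n+1})$ lies in the set $C$ chosen at stage $n$. Thus, $\tau_\mu$ is a pointwise limit of states, and so is a state. Conversely, given $\tau\in\Sigma$, choose invariant probability measures $\mu_n$ on $X_n$ with $\mu_n(w^n)=\tau(h^n)$. Then $\mu_n(w^j)=\tau(h^j)$ for $j\leq n$. Along a subsequence the images of the $\mu_n$ converge on every $X_j$, and the limits define $\mu$ on $X$ with $\tau_\mu=\tau$. An invariant measure is locally the product of Lebesgue measure and a measure on the totally disconnected transversal, and so is determined by the numbers $\mu(f)$. Hence the continuous affine map $\mu\mapsto\tau_\mu$ is a bijection, and $X$ has property (iv).

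It remains to remove the labels and adjust the unit. Choose $f$ with $\theta[f]=u$. As $\mu(f)=1$ for all $\mu$, it follows from \eqref{average} that $f(x,V_m)\geq2$ for all $x\in X$ and all markers $m$ of some sufficiently late stage. Moving the values of $f$ to these markers, as in the proof of Proposition~\ref{refinement}(i), we may assume that $f(x-v)\geq2$ when $v$ is one of them, and $f(x-v)=0$ otherwise. Let $J:=\max f$, and let $\iota$ be a topological embedding of the transversal of $X$ in $[1/8,1/4]$. Taking the union over these markers, put
\[
\Lambda(x):=\bigcup_m\Big(\{m-\iota(x-m)e_1\}\cup\Big\{m+\frac{j}{4J}e_1:0\leq j\leq f(x-m)-2\Big\}\Big).
\]
The sets $\Lambda(x)$ are Delone with common constants, and $\Lambda$ is continuous and equivariant. The clusters in this union have diameter at most $1/2$ and are more than $1$ apart. The first two points of any cluster determine $m$ and $\iota(x-m)$, and hence $x$. So $\Lambda$ is an equivariant homeomorphism from $X$ onto $\Omega:=\Lambda(X)$, which by minimality is the hull of each of its elements.

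The transversal $\Xi$ of $\Omega$ is the disjoint union of copies of the clopen sets $\{f\geq j\}$, $1\leq j\leq J$, each slid along the orbits. Thus, $\Xi$ is totally disconnected. Sliding a piece changes the corresponding map \eqref{sphere} by a homotopy, so the class of the constant function $1$ on $\Xi$ corresponds to $[f]$. Sliding does not change densities either, and we get (iii) and (iv). An isolated point of $\Xi$ would have an open orbit, which is impossible for a free minimal action of $\R^k$ on a compact space. So $\Xi$ is a Cantor set. Finally, since $k\geq2$, we may apply (i) to $Y=K(\Gamma,1)$, and (ii) follows from Lemma~\ref{bundles}.
\end{proof}
\end{thm}

Having computed the cohomology of the hull, we can identify the $C^*$-algebra. Below, $H\oplus\Z$ is ordered by declaring a nonzero element $(h,n)$ to be positive when $h>0$. This is again a simple dimension group with state space $\Sigma$.

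\begin{thm}\label{algebra}
Let $\G$ be as in Theorem~\ref{main}. If $k$ is even, then $C_r^*(\G)$ is the unital AF algebra with dimension group $(H\oplus\Z,(u,0))$. If $k$ is odd, then $C_r^*(\G)$ is isomorphic to the crossed product of any minimal homeomorphism of the Cantor set with dimension group $(H,u)$.
\begin{proof}
We begin with some observations that apply to any Delone set. Morita equivalence and Connes' Thom isomorphism \cite{Connes} give
\begin{equation}\label{thom}
K_i(C_r^*(\G))\cong K^{i+k}(\Omega)=\widetilde K^{i+k}(\Omega)\oplus K^{i+k}(\mathrm{pt}),
\end{equation}
where we choose a base point outside the open set $\Xi\times B(\varepsilon)$. The Thom isomorphism is natural for equivariant Kasparov classes (see \cite{FS}). Thus, the second summand comes from the inclusion $C^*(\R^k)\subseteq C(\Omega)\rtimes\R^k$. Every densely defined trace vanishes on $K_0(C^*(\R^k))=K_0(C_0(\R^k))$, and so all traces vanish on the summand $K^k(\mathrm{pt})$. Next, the local homeomorphism $\pi$ defines an equivariant correspondence from $C_0(\Xi\times\R^k)$ to $C(\Omega)$, whose crossed product is, up to Morita equivalence, the inclusion $C(\Xi)\subseteq C_r^*(\G)$. So the map that this inclusion induces on $K_0$ corresponds to extension by zero,
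\begin{equation}\label{extension}
K^0(\Xi)\cong K^k(\Xi\times B(\varepsilon))\to\widetilde K^k(\Omega).
\end{equation}

In our situation the reduced cohomology of the $k$-dimensional space $\Omega$ is concentrated in degree $k$. The Atiyah--Hirzebruch spectral sequence gives $\widetilde K^k(\Omega)\cong H$ and $\widetilde K^{k+1}(\Omega)=0$, and by naturality \eqref{extension} becomes $f\mapsto\theta[f]$. Hence $(K_0,[1],K_1)$ is $(H\oplus\Z,(u,0),0)$ for even $k$, and $(H,u,\Z)$ for odd $k$. Since $\G$ is principal, its tracial states come from the invariant probability measures on $\Xi$. By Theorem~\ref{main}(iv), the trace simplex is $\Sigma$, with the canonical pairing on $H$ and the zero pairing on $\Z$. These are also the invariants of the algebras in the statement, which exist by \cite{Effros, HPS}.

The algebra $C_r^*(\G)$ is unital, separable, and infinite dimensional, and it is simple because $\G$ is minimal and principal. Being Morita equivalent to $C(\Omega)\rtimes\R^k$, it satisfies the UCT. It has finite nuclear dimension, because this holds for the crossed product of any free action of $\R^k$ on a finite-dimensional compact metrisable space \cite{EFR}. Algebras with these properties are classified by $K_0$, the class of the unit, $K_1$, the trace simplex, and its pairing with $K_0$ (see \cite{CGSTW, Winter}). The algebras in the statement also have these properties, and the result follows.
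\end{proof}
\end{thm}

\section{Examples and Applications}\label{applications}

\subsection{Covariance algebras and partial actions}

In the realisations of \cite{BM, CF, RRS}, the coefficient algebra contains the diagonal $C(\Xi)$. We show that for our groupoids every realisation with this property is degenerate. The first step of the proof recovers a cocycle from a grading; more general results of this kind are in \cite{BFPR}.

\begin{thm}\label{covariance}
Let $\G$ be as in Theorem~\ref{main}. Let $P$ be a unital subsemigroup of a discrete group $\Gamma$, and $\mathbf X$ a product system over $P$ with coefficient algebra $A$. Suppose there is an isomorphism from $C_r^*(\G)$ to $A\times_{\mathbf X}P$ that takes $C(\Xi)$ into the generalised fixed-point algebra. Then $\mathbf X_p=0$ for all but finitely many $p\in P$. If $P\cap P^{-1}=\{e\}$, then $A$ has an ideal that is Morita equivalent to $C_r^*(\G)$.
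\begin{proof}
Identify both algebras with $\mathfrak A:=C_r^*(\G)$. For $t\in\Gamma$, let $\Phi_t$ be the projection onto the spectral subspace $\mathfrak A_t$. It is a $C(\Xi)$-bimodule map. We view elements of $\mathfrak A$ as continuous functions on $\G$ in the usual way.

Fix $\gamma\in\G$ and put $\psi(a):=\Phi_t(a)(\gamma)$. If $U$ is a compact open bisection not containing $\gamma$, then, as $\G$ is principal, there are clopen neighbourhoods $V$ of $r(\gamma)$ and $V'$ of $s(\gamma)$ with $VUV'=\emptyset$. Thus, $\psi(1_U)=\psi(1_V1_U1_{V'})=0$. It follows that $\psi(1_U)$ is the same for all compact open bisections containing $\gamma$, and so $\psi$ is a scalar multiple of evaluation at $\gamma$. The $\Phi_t$ are orthogonal idempotents whose ranges span a dense subspace. Hence the scalar is $1$ for exactly one $t$, which we call $c(\gamma)$, and is $0$ otherwise.

Consequently, $\mathfrak A_t$ consists of the elements that vanish off $c^{-1}(t)$. Some element of $\mathfrak A_{c(\gamma)}$ is nonzero at $\gamma$, so $c$ is locally constant. If $c$ takes constant values $t,t'$ on compact open bisections $U,U'$, then $1_{UU'}\in\mathfrak A_{tt'}$. Thus, $c$ is a continuous cocycle. By Theorem~\ref{main}(ii), it is the coboundary of a continuous map $b:\Xi\to\Gamma$. Since $b$ has finite image, so does $c$, and the first assertion follows from $\mathbf X_p\subseteq\mathfrak A_p$. Moreover,
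\[
\mathfrak A_e=\bigoplus_{i=1}^nq_i\mathfrak Aq_i,
\]
where the $q_i$ are the characteristic functions of the level sets of $b$.

Now suppose that $P\cap P^{-1}=\{e\}$. By the first assertion we can choose $p$ such that $\mathbf X_p\neq0$ and $\mathbf X_{pq}=0$ for all $q\in P\setminus\{e\}$. Let $I$ be the nonzero ideal of $A$ generated by $\langle\mathbf X_p,\mathbf X_p\rangle$. For $q\neq e$ we have $\mathbf X_p\otimes_A\mathbf X_q=0$, and so $I$ acts as zero on $\mathbf X_q$. Let $a,a'\in I$, and let $T\in\mathcal T_{\mathbf X}$ have degree $e$. Then $T$ preserves each summand of the Fock module, and acts on $\mathbf X_e=A$ as a multiplier $m$. Thus, $aTa'$ and $ama'\in I$ act in the same way on the Fock module. By Subsection~\ref{covariance background}, they have the same image in $\mathfrak A$.

This shows that $I\mathfrak A_eI\subseteq I$, so $I$ is a hereditary subalgebra of $\mathfrak A_e$. Hence it is a direct sum of hereditary subalgebras of the corners $q_i\mathfrak Aq_i$. A nonzero summand is an ideal of $A$, and it is Morita equivalent to $\mathfrak A$ because $\mathfrak A$ is simple.
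\end{proof}
\end{thm}

In particular, suppose that $C_r^*(\G)$ is the Cuntz--Nica--Pimsner algebra of a compactly aligned product system over $\N^d$, $d\geq1$, whose coefficient algebra contains $C(\Xi)$. Then almost all fibres vanish, and the coefficient algebra is not of type I. So \cite[Proposition~2.23]{BM} has no analogue for general Delone sets in any dimension $k\geq2$. The absence of cocycles also rules out partial actions.

\begin{cor}\label{partial}
The groupoid $\G$ of Theorem~\ref{main} is minimal, principal, amenable, and ample. It is not equivalent to the transformation groupoid of any partial action of a discrete group on a locally compact Hausdorff space.
\begin{proof}
Only the last statement needs proof. Suppose that $E$ is an equivalence between $\G$ and the groupoid $\mathcal H$ of a partial action of $\Gamma$. The anchor map $E\to\Xi$ is a surjective local homeomorphism onto a Cantor set, and so has a continuous section $\sigma$. The equation $\gamma\cdot\sigma(s(\gamma))=\sigma(r(\gamma))\cdot\eta(\gamma)$ defines a continuous homomorphism $\eta:\G\to\mathcal H$. Let $c$ be its composition with the canonical cocycle $\mathcal H\to\Gamma$, whose kernel is the unit space. Then
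\[
c^{-1}(e)=\{\gamma:\gamma\cdot\sigma(s(\gamma))=\sigma(r(\gamma))\},
\]
which is compact because $\G$ acts properly on $E$. On the other hand, $c$ is a coboundary, so $c^{-1}(e)$ contains the reduction of $\G$ to a nonempty clopen set. By minimality this reduction has infinite orbits, a contradiction.
\end{proof}
\end{cor}

\subsection{AF algebras}

In even dimensions, our construction accounts for every simple AF algebra that could possibly occur.

\begin{thm}\label{AF}
Let $k\geq2$ be even, and let $A$ be a separable unital simple AF algebra.
\begin{enumerate}
\item The algebra $A$ is Morita equivalent to $C(Y)\rtimes\R^k$ for an action on some compact metrisable space $Y$ if and only if there is a decomposition $K_0(A)=H\oplus\Z$ such that every trace vanishes on the summand $\Z$.
\item The algebra $A$ is isomorphic to the groupoid $C^*$-algebra of a Delone set in $\R^k$ if and only if there is such a decomposition with $[1_A]\in H$.
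\end{enumerate}
\begin{proof}
The decomposition \eqref{thom}, and the vanishing of traces on its second summand, hold for any compact $\R^k$-space. This gives necessity in (i). Necessity in (ii) follows because \eqref{extension} places the class of the unit in the first summand.

Conversely, suppose that $K_0(A)=H\oplus\Z$ as in (i), and let $u$ be the component of $[1_A]$ in $H$. Then $u\neq0$, so $K_0(A)$ is noncyclic. It therefore has dense image in the continuous affine functions on its state space, and carries the strict order. The subgroup $H$ has the same image. Thus, $(H,u)$ is a noncyclic simple dimension group, and the order on $K_0(A)$ is the one in Theorem~\ref{algebra}. That theorem gives a Delone set whose groupoid $C^*$-algebra is AF, with the same ordered $K_0$-group as $A$. By Elliott's classification of AF algebras the two are Morita equivalent, and they are isomorphic if $[1_A]=u$.
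\end{proof}
\end{thm}

We finish with two examples. The first gives an obstruction that makes no reference to the diagonal. The second shows that the diagonal cannot be left out of Theorem~\ref{covariance}.

\begin{exam}
Take $k=2$ and $(H,u)=(\Q,1)$. We get a uniquely ergodic planar Delone set whose hull has \v{C}ech cohomology groups $\Z$, $0$, $\Q$, and whose $C^*$-algebra is AF with $K_0$-group $\Q\oplus\Z$. This algebra is not Morita equivalent to $A\rtimes\Z^d$ for any unital $C^*$-algebra $A$ and any $d\geq1$. Indeed, we may assume that $d=1$. Such a crossed product would be a unital AF algebra. Its $K_1$-group would vanish, and the Pimsner--Voiculescu sequence would force $[1_A]=0$, which is impossible. The same argument applies for every even $k$ and every $(H,u)$.
\end{exam}

\begin{exam}
Take $k=3$ and $(H,u)=(\Z[1/2],1)$. By Theorem~\ref{algebra}, $C_r^*(\G)$ is the crossed product of the dyadic odometer, that is, the Bunce--Deddens algebra of type $2^\infty$. It is therefore a Cuntz--Pimsner algebra with commutative coefficients. By Theorem~\ref{covariance}, the gauge action of no such description fixes $C(\Xi)$ pointwise.
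\end{exam}

\end{document}
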